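\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\calclayout

\newcommand{\rt}{\rightarrow}
\newcommand{\lrt}{\longrightarrow}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CX}{\mathcal{X}}
\DeclareMathOperator{\Prj}{Prj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\cf}{cf}
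\DeclareMathOperator{\pd}{pd}
\newcommand{\KR}{\K(R)}
\newcommand{\KPR}{\K(\Prj R)}
\newcommand{\KPB}{\K(\Prj \CB)}
\newcommand{\Dctr}{\D^{\mathrm{ctr}}}
\newcommand{\ctb}[1]{[#1]^{\le\om}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{stheorem}{Theorem}[subsection]
\newtheorem{scorollary}[stheorem]{Corollary}
\newtheorem{slemma}[stheorem]{Lemma}
\newtheorem{sproposition}[stheorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{s}[theorem]{}

\begin{document}

\title[Projective modules and the contraderived category]{The homotopy category of projective modules and the contraderived category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a ring. The homotopy category $\KPR$ of projective modules embeds into Positselski's contraderived category $\Dctr(R)$, and it has been an open problem whether this embedding is always an equivalence. In other words, is the kernel of the right adjoint of $\KPR\hookrightarrow\KR$ generated, under cones and products, by the total complexes of short exact sequences? We prove that the answer is positive for every ring if $2^{\aleph_0}<\aleph_\om$, or if $0^\sharp$ does not exist, or if there is a proper class of measurable cardinals. For rings of cardinality less than $\aleph_\om$ it is positive in ZFC. For locally presentable abelian categories with enough projective objects the problem is independent of ZFC, relative to large cardinals: if there is a strongly compact cardinal, then the answer is positive for all such categories exactly when the measurable cardinals form a proper class.
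\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Let $R$ be a ring and let $\KPR$ be the homotopy category of complexes of projective left $R$-modules. This category came to attention through the work of J{\o}rgensen \cite{J05} and of Iyengar and Krause \cite{IK}, who used it to extend Grothendieck duality to unbounded complexes. Neeman \cite{N08} then proved that it is well generated for every ring, so that the inclusion $\KPR\rt\KR$ always has a right adjoint. Asadollahi, Hafezi and Salarian \cite{AHS} carried these results over from modules to the abelian category of complexes and applied them to Gorenstein projective precovers. The adjoint is now known to exist for every locally presentable abelian category with enough projectives \cite{PS22}.

The adjoint identifies $\KPR$ with the Verdier quotient of $\KR$ by the orthogonal $\KPR^\perp$, but it gives no way to construct the complexes in that orthogonal. There is an evident supply of them. The total complex of a short exact sequence of complexes lies in $\KPR^\perp$, and hence so does everything obtained from such total complexes by shifts, cones and products. These are the \emph{contraacyclic} complexes of Positselski \cite{P11}, and the quotient of $\KR$ by them is his \emph{contraderived category} $\Dctr(R)$. Becker \cite{B} took the whole orthogonal as his definition instead. The two definitions agree precisely when the natural functor
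\[\KPR\lrt\Dctr(R)\]
is an equivalence. In that case $\KPR$ has a universal property: it is the universal triangulated quotient of $\KR$ in which products are preserved and short exact sequences become triangles.

Positselski \cite[\S 3.8]{P11} proved the equivalence when countable products of projective modules have finite projective dimension. This covers the rings studied in \cite{J05}, but it fails already for some countable commutative rings. The general case has remained a basic open problem of the subject, see \cite[Introduction and Remark 9.2]{PS22} and \cite[\S 7]{P23}. Positselski and \v{S}\v{t}ov\'{\i}\v{c}ek \cite[Introduction]{PS24} also ask whether the two kinds of definition ever differ where both make sense. For contraderived categories, the natural setting they propose is that of locally presentable abelian categories with enough projectives.

This paper addresses both questions for contraderived categories. For rings we prove the following.
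\begin{itemize}
\item If $2^{\aleph_0}<\aleph_\om$, for instance under the continuum hypothesis, then $\KPR\simeq\Dctr(R)$ for \emph{every} ring $R$. The same is true, whatever the size of the continuum, under a form of the singular cardinals hypothesis that holds unless $0^\sharp$ exists. See Theorem \ref{main}.
\item In ZFC alone, $\KPR\simeq\Dctr(R)$ for every ring of finite pure global dimension, and so for every ring of cardinality less than $\aleph_\om$. See Corollary \ref{pure}.
\end{itemize}
For locally presentable abelian categories $\CB$ with enough projectives the answer is different.
\begin{itemize}
\item If there is a proper class of measurable cardinals, then $\KPB\simeq\Dctr(\CB)$ for every $\CB$, and in particular for all module categories. See Theorem \ref{measurable}.
\item If there is a strongly compact cardinal but only a set of measurable cardinals, then the equivalence fails for some $\CB$. See Theorem \ref{counter}. Thus the problem in this generality is independent of ZFC, relative to large cardinals.
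\end{itemize}
We do not know whether the statement for all rings is a theorem of ZFC. Our results show that ZFC, if consistent, cannot refute it. A counterexample could exist only in a universe where $2^{\aleph_0}>\aleph_\om$, where $0^\sharp$ exists, and where the measurable cardinals form a set.

The proof for rings has two steps. In Section \ref{SecSmall} we replace a complex in $\KPR^\perp$ by one that is isomorphic to it in $\Dctr(R)$ and is orthogonal to all complexes of direct sums of modules of bounded size. In Section \ref{SecRing} we resolve an arbitrary complex by a complex of summands of direct sums of copies of one module, $(R^{(\om)})^\om$. Set theory enters only in the second step, through the combinatorics of countable subsets of a large set.

\section{Preliminaries}
This section fixes the notation and records the standard facts on which the proofs rely.

\begin{s}{\sc Complexes.}\label{complexes}
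The letter $\CB$ always denotes a locally presentable abelian category \cite{AR} with enough projective objects. When $\CB$ is the category of left modules over a ring $R$, we write $R$ in place of $\CB$. Such a category has a projective generator $P$. The functor $\Hom_\CB(P,-)$ is exact and faithful and preserves products. It follows that products in $\CB$ are exact, and that a tower of epimorphisms $\cdots\rt N_1\rt N_0$ gives an exact sequence
\[0\lrt\varprojlim N_q\lrt\prod N_q\lrt\prod N_q\lrt 0.\]

Complexes are indexed cohomologically. We write $\C(\CB)$ for the category of complexes, $\K(\CB)$ for the homotopy category, $Z^nX$ for the cocycles of $X$, and $\Hom(W,Y)$ for the total Hom complex. Every complex $Y$ is a quotient of a contractible complex $Q$ with $Q^n=P^{(S^n)}$, where $S^n=\Hom_\CB(P,Y^n)\sqcup\Hom_\CB(P,Y^{n-1})$.
\end{s}

\begin{s}{\sc Contraacyclic complexes.}\label{contra}
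The \emph{contraacyclic} complexes form the smallest triangulated subcategory of $\K(\CB)$ that is closed under products and contains the total complexes of all short exact sequences in $\C(\CB)$. This subcategory is thick, by the Eilenberg swindle. If two terms of a short exact sequence of complexes are contraacyclic, then so is the third. The Verdier quotient by this subcategory is $\Dctr(\CB)$; a priori its Hom groups may be large.

The complexes in $\KPB^\perp$ are called \emph{Becker-contraacyclic}. Contraacyclic complexes are Becker-contraacyclic \cite[\S 3.5]{P11}, \cite[Remark 9.2]{PS22}, so the natural functor $\KPB\rt\Dctr(\CB)$ is fully faithful. We write $\KPB\simeq\Dctr(\CB)$ to mean that this functor is an equivalence. Every complex receives a map with Becker-contraacyclic cone from a complex of projectives \cite{N08}, \cite[\S 7]{PS22}. Consequently the following are equivalent:
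\begin{itemize}
\item[$(i)$] $\KPB\simeq\Dctr(\CB)$;
\item[$(ii)$] every Becker-contraacyclic complex is contraacyclic;
\item[$(iii)$] every complex receives a chain map with contraacyclic cone from a complex of projectives.
\end{itemize}
\end{s}

\begin{s}{\sc Refinements.}
A \emph{refinement} of a complex $X$ is an epimorphism $Y\rt X$ in $\C(\CB)$ with contraacyclic kernel. It is an isomorphism in $\Dctr(\CB)$, and $Y$ is Becker-contraacyclic if $X$ is. Part $(ii)$ of the next lemma is the construction used in \cite[\S 3.8]{P11}.
\end{s}

\begin{lemma}\label{refine}
\begin{itemize}
\item[$(i)$] A composite of two refinements is a refinement. The fibre product over $X$ of a set of refinements of $X$ is a refinement of $X$.
\item[$(ii)$] If $\cdots\rt E_1\rt E_0\rt Y\rt 0$ is exact in $\C(\CB)$, then the map $\Tot^\Pi(E_\bullet)\rt Y$ from the product total complex is a refinement.
\item[$(iii)$] Let $Q\rt Y$ be an epimorphism from a complex of projectives. There is a refinement $\sigma Y\rt Y$ whose $n$th component factors through $Q^n$ for every $n$, and $(\sigma Y)^n$ is a subobject of $Q^n\oplus Q^{n+1}$.
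\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ The kernel of the composite is an extension of the two kernels. As products are exact, the fibre product maps onto $X$, and its kernel is the product of the kernels.

$(ii)$ Put $K_0=\Ker(E_0\rt Y)$ and $K_q=\Ker(E_q\rt E_{q-1})$ for $q\geq1$. The map in question is an epimorphism whose kernel is the inverse limit of the complexes
\[N_q=\Tot(K_q\rt E_q\rt\cdots\rt E_1\rt K_0),\qquad q\geq 0.\]
Here $N_0$ is the cone of the identity of $K_0$, and $E_{q+1}\rt K_q$ induces an epimorphism $N_{q+1}\rt N_q$ whose kernel is a shifted cone of the identity of $K_{q+1}$. So every $N_q$ is contraacyclic, and by \ref{complexes} so is the limit.

$(iii)$ Apply $(ii)$ to the short exact sequence $0\rt K\rt Q\rt Y\rt0$.
\end{proof}

\begin{s}{\sc Filtrations.}\label{filt}
We shall use four standard facts.
\begin{itemize}
\item[$(1)$] Let $(W_\al)$ be a continuous well-ordered filtration of a complex $W$ by subcomplexes, starting from $0$ and split in each degree. If all the complexes $\Hom(W_{\al+1}/W_\al,Y)$ are acyclic, then so is $\Hom(W,Y)$. Indeed, a null-homotopy can be extended along the filtration by transfinite recursion.
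\item[$(2)$] Let $\CX$ be a class of objects closed under coproducts. A complex $W$ of summands of objects of $\CX$ is homotopy equivalent to a complex of objects of $\CX$. To see this, choose $F\in\CX$ with $W^n\oplus F\cong F$ for all $n$, and add a contractible complex having $F\oplus F$ in each degree.
\item[$(3)$] A module having a continuous well-ordered filtration with quotients of projective dimension at most $d$ has projective dimension at most $d$ \cite[Proposition 3]{A}.
\item[$(4)$] A direct limit of projective modules over a directed set of cardinality at most $\aleph_n$ has projective dimension at most $n+1$ \cite{O}.
\end{itemize}
\end{s}

\begin{s}{\sc Set theory.}\label{sets}
Our general reference is \cite{Je}. The set of countable subsets of $S$ is denoted by $\ctb{S}$ and is ordered by inclusion. An uncountable cardinal $\ka$ is \emph{measurable} if it carries a nonprincipal $\ka$-complete ultrafilter. It is then inaccessible. The completeness of any nonprincipal countably complete ultrafilter is a measurable cardinal. An uncountable regular cardinal $\la$ is \emph{strongly compact} if every $\la$-complete filter extends to a $\la$-complete ultrafilter.

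We need one case of Shelah's club guessing theorem, which is a theorem of ZFC \cite[Theorem 2.17]{AM}. One can assign to each $\beta<\om_3$ of cofinality $\om_1$ a club $c_\beta\subseteq\beta$ of order type $\om_1$, in such a way that every club of $\om_3$ contains some $c_\beta$.
\end{s}

\section{Complexes of direct sums of small modules}\label{SecSmall}
Neeman \cite{N08} proved that pure acyclic complexes of flat modules are right orthogonal to all complexes of projectives. \v{S}\v{t}ov\'{\i}\v{c}ek \cite{St} and Emmanouil \cite{E} extended this to arbitrary pure acyclic complexes and complexes of pure-projectives. In this section we show that, up to isomorphism in $\Dctr(R)$, a Becker-contraacyclic complex has a much stronger orthogonality property of the same kind. No hypothesis beyond ZFC is used.

Fix a ring $R$ and an infinite cardinal $\la\geq|R|$. A module is \emph{small} if its cardinality is at most $\la$. We write $\CA_\la$ for the class of direct summands of direct sums of small modules.

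\begin{lemma}\label{persistent}
A Becker-contraacyclic complex $X$ has a refinement $p:Y\rt X$ such that $\Hom(M,Y)\rt\Hom(M,X)$ is zero in cohomology for every small module $M$.
\end{lemma}

\begin{proof}
Call a map $z:M\rt Z^nX$ from a small module \emph{persistent} if it lifts to $Z^nY'$ for every refinement $Y'\rt X$. Up to isomorphism there is only a set of maps from small modules to the modules $Z^nX$. For each one that is not persistent choose a refinement witnessing this, and let $p:Y\rt X$ be the fibre product of the chosen refinements. Then a map from a small module to $Z^nX$ is persistent as soon as it lifts to $Z^nY$. It therefore suffices to prove that every persistent map $z_n:M_n\rt Z^nX$ factors through $d:X^{n-1}\rt Z^nX$.

Being persistent, $z_n$ lifts to $Z^n(\sigma Y)$, where $\sigma Y$ is as in Lemma \ref{refine}. So it has a lift $M_n\rt Z^nY$ which, as a map to $Y^n$, factors through a free module. The image of $M_n$ lies in a small free summand $F^n$ of that module. Thus there are maps
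\[M_n\xrightarrow{\ u_n\ }F^n\xrightarrow{\ g_n\ }Y^n,\qquad pg_nu_n=z_n,\quad dg_nu_n=0.\]
Let $\pi_n:F^n\rt M_{n+1}$ be the cokernel of $u_n$. The module $M_{n+1}$ is small, and $dg_n$ induces a map $M_{n+1}\rt Z^{n+1}Y$. Its composite $z_{n+1}$ with $p$ is persistent, by the choice of $Y$, and $z_{n+1}\pi_n=dpg_n$.

Repeating this construction, we obtain a complex of free modules
\[F:\quad 0\lrt F^n\xrightarrow{u_{n+1}\pi_n}F^{n+1}\xrightarrow{u_{n+2}\pi_{n+1}}F^{n+2}\lrt\cdots\]
and a chain map $F\rt X$ with components $pg_m$. Since $X$ is Becker-contraacyclic, this map has a null-homotopy $h$. In degree $n$ this says $pg_n=dh^n+h^{n+1}u_{n+1}\pi_n$. Composing with $u_n$ gives $z_n=dh^nu_n$.
\end{proof}

\begin{proposition}\label{purify}
A Becker-contraacyclic complex $X$ is isomorphic in $\Dctr(R)$ to a complex $Y$ such that $\Hom(M,Y)$ is acyclic for every small module $M$.
\end{proposition}

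\begin{proof}
Apply Lemma \ref{persistent} repeatedly to get a tower of refinements $\cdots\rt X_1\rt X_0=X$. Let $s$ be the endomorphism of $\prod_mX_m$ given by the transition maps, and put $Y=\cone(1-s)[-1]$. For a small module $M$, the map $s$ induces zero on the cohomology of $\Hom(M,\prod X_m)$. Hence $\Hom(M,Y)$ is acyclic.

Let $Y_0$ be the complex obtained in the same way from the constant tower $X$. For that tower $1-s$ is a split epimorphism with kernel $X$, so $Y_0$ is homotopy equivalent to $X$. The maps $X_m\rt X$ induce an epimorphism $Y\rt Y_0$. Its kernel is a shifted cone of an endomorphism of $\prod_m\Ker(X_m\rt X)$, and so is contraacyclic.
\end{proof}

The next lemma is a variant of the orthogonality results recalled at the start of this section.

\begin{lemma}\label{orthogonal}
Suppose that $\Hom(M,Y)$ is acyclic for every small module $M$. Then $\Hom(W,Y)$ is acyclic for every complex $W$ with terms in $\CA_\la$.
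\end{lemma}

\begin{proof}
If $W$ is bounded above and has small terms, apply \ref{filt}$(1)$ to its filtration by brutal truncations. Next let $W$ be any complex of small modules. For $m\geq0$ let $W_m$ be the subcomplex $\cdots\rt W^{m-1}\rt Z^mW\rt0$. The telescope sequence
\[0\lrt\bigoplus_mW_m\lrt\bigoplus_mW_m\lrt W\lrt0\]
splits in each degree, because $W_m^j=W^j$ for $m>j$. So $\Hom(W,Y)$ is acyclic in this case too.

In general we may assume, by \ref{filt}$(2)$, that each term of $W$ is given as a direct sum of small modules. The differential maps each of these summands into the sum of at most $\la$ others. Hence each summand lies in a subcomplex spanned by at most $\la$ summands. Adjoining these subcomplexes one at a time gives a filtration as in \ref{filt}$(1)$ whose quotients have small terms.
\end{proof}

We can now replace the projective modules in \ref{contra}$(iii)$ by a far larger class.

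\begin{theorem}\label{criterion}
For a ring $R$ the following are equivalent.
\begin{itemize}
\item[$(i)$] $\KPR\simeq\Dctr(R)$.
\item[$(ii)$] There is an infinite cardinal $\la\geq|R|$ such that every complex receives a chain map with contraacyclic cone from a complex with terms in $\CA_\la$.
\end{itemize}
\end{theorem}

\begin{proof}
Projective modules belong to $\CA_\la$, so $(i)$ implies $(ii)$. Assume $(ii)$, and let $X$ be Becker-contraacyclic. Take $Y$ as in Proposition \ref{purify} and $W\rt Y$ as in $(ii)$. This map is invertible in $\Dctr(R)$, and it is null-homotopic by Lemma \ref{orthogonal}. Hence $X\cong Y\cong0$ in $\Dctr(R)$, which means that $X$ is contraacyclic.
\end{proof}

\begin{corollary}\label{pure}
If $R$ has finite left pure global dimension, then $\KPR\simeq\Dctr(R)$. In particular this holds whenever $|R|<\aleph_\om$.
\end{corollary}

\begin{proof}
Let $d$ be the pure global dimension and let $Y$ be a complex. Pure epimorphisms $M^n\rt Y^n$ from pure-projective modules give a degreewise pure epimorphism $E_0\rt Y$ from the contractible complex with $E_0^n=M^n\oplus M^{n-1}$. Repeat this with the kernel. After $d$ steps we have an exact sequence $0\rt E_d\rt\cdots\rt E_0\rt Y\rt0$ in which all the $E_q$ have pure-projective terms. Pure-projective modules lie in $\CA_\la$, so Lemma \ref{refine}$(ii)$ and Theorem \ref{criterion} apply. Finally, a ring of cardinality at most $\aleph_n$ has pure global dimension at most $n+1$ \cite{GJ}.
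\end{proof}

\begin{remark}
Even for countable rings this is not covered by the condition of \cite[\S3.8]{P11}. Let $R=k\oplus V$, where $k$ is a finite field, $V$ has countably infinite dimension and $V^2=0$. An element of $V^\om$ outside $VR^\om$ generates a direct summand of $R^\om$ isomorphic to $k$. Hence $\pd R^\om=\infty$.
\end{remark}

\section{The contraderived category of an arbitrary ring}\label{SecRing}
By Lemma \ref{refine}$(ii)$, every complex has a refinement whose terms are countable products of free modules. Positselski's argument requires these products to have finite projective dimension over $R$. We shall instead lift them to modules of finite projective dimension over the endomorphism ring of $(R^{(\om)})^\om$, which is enough for Theorem \ref{criterion}. An element of such a product has countable support, so we begin with ideals of countable sets.

\begin{definition}
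By an \emph{ideal} on a set $S$ we mean a nonempty subset $\CI\subseteq\ctb{S}$ closed under subsets and finite unions. Its \emph{trace} on a countable set $T\subseteq S$ is $\CI|T=\{a\in\CI: a\subseteq T\}$. Let $n<\om$. An ideal is \emph{$n$-narrow} if each of its traces has a cofinal subset of cardinality at most $\aleph_n$. It is \emph{$n$-reachable} if it has a well-ordered generating sequence $(a_\al)_{\al<\tau}$ such that, for every $\beta\leq\tau$, the ideal generated by $(a_\al)_{\al<\beta}$ is $n$-narrow.
\end{definition}

Consider the following two hypotheses.
\begin{itemize}
\item[(C)] $2^{\aleph_0}<\aleph_\om$.
\item[(S)] For every uncountable cardinal $\ka$ of countable cofinality, $\ctb{\ka}$ has a cofinal subset of cardinality at most $\ka^+$.
\end{itemize}
Hypothesis (S) holds if $0^\sharp$ does not exist. Indeed, by Jensen's covering theorem \cite[Chapter 18]{Je}, each countable subset of $\ka$ is then contained in a constructible subset of $\ka$ of cardinality $\aleph_1$. There are at most $\ka^+$ of those, and each has a cofinal family of $\aleph_1$ countable subsets.

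The second half of the next proof adapts a club guessing argument from Shelah's pcf theory \cite[Lemma 2.19]{AM}. Arguments of this kind were used to construct sparse cofinal families of countable sets in \cite{KMS}.

\begin{lemma}\label{reachable}
If {\rm(C)} or {\rm(S)} holds, then there is $n<\om$ such that $\ctb{S}$ is $n$-reachable for every set $S$.
\end{lemma}

\begin{proof}
If $2^{\aleph_0}\leq\aleph_n$, then every ideal is $n$-narrow and there is nothing to prove. Assume (S). We take $n=3$ and omit it from the terminology.

The ideal generated by two narrow ideals is narrow. Concatenating generating sequences therefore gives the following rule.
\begin{itemize}
\item[$(*)$] Let $(\CJ_\xi)_{\xi<\theta}$ be an increasing chain of reachable ideals, with $\theta$ a limit ordinal. If $\bigcup_{\xi<\delta}\CJ_\xi$ is narrow for every limit ordinal $\delta\leq\theta$, then $\bigcup_{\xi<\theta}\CJ_\xi$ is reachable.
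\end{itemize}
The condition on $\delta$ is automatic when $\cf\delta\leq\aleph_3$.

We show by induction on the cardinal $\ka$ that $\ctb{\ka}$ is reachable. This is clear if $\ka$ is countable. If $\cf\ka>\om$, apply $(*)$ to the ideals $\ctb{\xi}$, $\xi<\ka$. For $\cf\delta>\om$ the union in $(*)$ is $\ctb{\delta}$, and each of its traces has a largest element.

Now let $\ka$ be the supremum of cardinals $\aleph_3\leq\ka_0<\ka_1<\cdots$. Let $(x_\xi)_{\xi<\ka^+}$ be cofinal in $\ctb{\ka}$. For each limit ordinal $\delta<\ka^+$ fix a club $C_\delta\subseteq\delta$ of order type $\cf\delta$, which is less than $\ka$. Define sets $A_{\xi,m}\subseteq\ka$, for $\xi<\ka^+$ and $m<\om$, by
\[A_{0,m}=\varnothing,\quad A_{\xi+1,m}=A_{\xi,m}\cup x_\xi,\quad
A_{\delta,m}=\begin{cases}\bigcup_{\xi\in C_\delta}A_{\xi,m}&\text{if }\cf\delta\leq\ka_m,\\ \varnothing&\text{otherwise.}\end{cases}\]
By induction, $A_{\xi,m}$ increases with $m$ and has cardinality at most $\ka_m$, and for $\xi<\eta$ we have $A_{\xi,m}\subseteq A_{\eta,m}$ for all large $m$. So the ideals $\CJ_\xi=\bigcup_m\ctb{A_{\xi,m}}$ form an increasing chain with union $\ctb{\ka}$. Each is reachable, by $(*)$ and the induction hypothesis.

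Let $\delta\leq\ka^+$ have cofinality greater than $\aleph_3$, put $\CJ=\bigcup_{\xi<\delta}\CJ_\xi$, and let $T\subseteq\ka$ be countable. The sets $a_{\xi,m}=A_{\xi,m}\cap T$, $m<\om$, are cofinal in $\CJ_\xi|T$. To apply $(*)$ it thus suffices to show that the chain $(\CJ_\xi|T)_{\xi<\delta}$ is eventually constant. Suppose it is not.

Take the clubs $c_\beta$ of \ref{sets}. We construct a strictly increasing continuous sequence $(\xi_i)_{i\leq\om_3}$ below $\delta$, starting from $\xi_0=0$. Given $\xi_j$ for $j\leq i$, put
\[b(\beta,i,m)=\bigcup\{a_{\xi_j,m}: j\in c_\beta,\ j\leq i\}.\]
There are at most $\aleph_3$ such sets. So we can choose $\xi_{i+1}<\delta$ large enough that $\CJ_{\xi_{i+1}}|T\supsetneq\CJ_{\xi_i}|T$, and that each $b(\beta,i,m)$ belonging to $\CJ$ belongs to $\CJ_{\xi_{i+1}}$.

Let $\gamma=\xi_{\om_3}<\delta$. The set $\{i<\om_3:\xi_i\in C_\gamma\}$ is a club, so it contains some $c_\beta$. For this $\beta$ and all $i$ and $m$ we have $b(\beta,i,m)\subseteq a_{\gamma,m}\in\CJ$, and hence $b(\beta,i,m)\in\CJ_{\xi_{i+1}}$. As $i$ runs through $c_\beta$, which has order type $\om_1$, the sets $b(\beta,i,m)$ increase inside the countable set $T$. So there is $i\in c_\beta$ from which on they are constant, for all $m$ at once. Then $a_{\xi_j,m}\subseteq b(\beta,i,m)\in\CJ_{\xi_{i+1}}$ for all $j\in c_\beta$ and all $m$. Thus $\CJ_{\xi_j}|T\subseteq\CJ_{\xi_{i+1}}|T$ for all $j\in c_\beta$, which is false for $j>i+1$.
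\end{proof}

\begin{proposition}\label{resolve}
Suppose that there is $n<\om$ such that $\ctb{S}$ is $n$-reachable for every set $S$. Let $R$ be a ring and put $G=(R^{(\om)})^\om$. Then every complex of $R$-modules has a refinement whose terms are direct summands of direct sums of copies of $G$.
\end{proposition}

\begin{proof}
Given a complex $Y$, choose an exact sequence $\cdots\rt F_1\rt F_0\rt Y\rt0$ in which each $F_q$ is a complex of free modules. By Lemma \ref{refine}, the complex $L=\Tot^\Pi(F_\bullet)$ is a refinement of $Y$, so it is enough to refine $L$.

We have $L^j=\prod_{q\geq0}F_q^{j+q}$. Choose a basis of each factor, and let $S^j$ be the disjoint union of these bases. Then $L^j$ is the module of functions $S^j\rt R$ whose support meets each of the bases in a finite set. For a countable set $a\subseteq S^j$, let $L^j(a)$ be the submodule of functions supported in $a$. It is a countable product of countably generated free modules, and hence is isomorphic to a direct summand of $G$. The module $L^j$ is the directed union of the $L^j(a)$. Moreover the differential maps $L^j(a)$ into $L^{j+1}(b)$, where $b$ is the union of the finite supports of the differentials of the basis elements in $a$.

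Let $\Lambda=\End_R(G)$. The right $\Lambda$-modules $M^j_a=\Hom_R(G,L^j(a))$ are projective. By the previous paragraph, the unions
\[M^j=\bigcup_{a\in\ctb{S^j}}M^j_a\ \subseteq\ \Hom_R(G,L^j)\]
form a complex $M$ of right $\Lambda$-modules.

We claim that $\pd_\Lambda M^j\leq n+2$ for all $j$. For an ideal $\CI$ on $S^j$ put $M^j(\CI)=\bigcup_{a\in\CI}M^j_a$. Let $(a_\al)_{\al<\tau}$ witness that $\ctb{S^j}$ is $n$-reachable, and let $\CI_\beta$ be the ideal generated by $(a_\al)_{\al<\beta}$. The submodules $M^j(\CI_\beta)$ form a continuous filtration of $M^j$. Since $M^j_{a\cup b}=M^j_a+M^j_b$ and $M^j_{a\cap b}=M^j_a\cap M^j_b$, we have
\[M^j(\CI_{\beta+1})/M^j(\CI_\beta)\ \cong\ M^j_{a_\beta}/M^j(\CI_\beta|a_\beta).\]
As $\CI_\beta$ is $n$-narrow, $M^j(\CI_\beta|a_\beta)$ is a directed union of at most $\aleph_n$ projective modules. By \ref{filt}$(4)$ the displayed quotient has projective dimension at most $n+2$, and the claim follows from \ref{filt}$(3)$.

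Consequently there is an exact sequence of complexes of $\Lambda$-modules
\[0\lrt E_{n+2}\lrt\cdots\lrt E_0\lrt M\lrt0\]
in which all the $E_q$ have projective terms. Let $e\in\Lambda$ be the projection of $G$ onto a direct summand isomorphic to $R$. Right $e\Lambda e$-modules are left $R$-modules, and the functor $N\mapsto Ne$ is exact and preserves direct sums. It sends $\Lambda$ to $G$ and $M^j_a$ to $L^j(a)$, so it sends $M$ to $L$. By Lemma \ref{refine}$(ii)$, the map $\Tot(E_\bullet e)\rt L$ is a refinement of the required form.
\end{proof}

Putting the two steps together gives the main theorem.

\begin{theorem}\label{main}
Assume that $2^{\aleph_0}<\aleph_\om$, or that {\rm(S)} holds; the latter is the case if $0^\sharp$ does not exist. Then for every ring $R$ the Becker-contraacyclic complexes are exactly the contraacyclic ones, and the natural functor
\[\KPR\lrt\Dctr(R)\]
is a triangle-equivalence.
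\end{theorem}

\begin{proof}
By Lemma \ref{reachable} and Proposition \ref{resolve}, condition $(ii)$ of Theorem \ref{criterion} holds with $\la=(|R|+\aleph_0)^{\aleph_0}$.
\end{proof}

Neeman's results \cite{N08} on $\KPR$ now transfer to the contraderived category.

\begin{corollary}
Assume {\rm(C)} or {\rm(S)}. For every ring $R$ the category $\Dctr(R)$ has small Hom sets and is well generated. It is compactly generated if $R$ is right coherent.
\end{corollary}

The theorem also extends to rings with several objects. For $\CB=\C(R)$ this describes the kernel of the right adjoint constructed in \cite[\S3]{AHS}.

\begin{corollary}
Assume {\rm(C)} or {\rm(S)}, and let $\CB$ be the category of modules over a small preadditive category. Then $\KPB\simeq\Dctr(\CB)$.
\end{corollary}

\begin{proof}
The category $\CB$ consists of the modules $N=\bigoplus_ie_iN$ over a ring $A=\bigoplus_{i,j}e_iAe_j$ with enough idempotents. Let $R=\Z\oplus A$ be the ring obtained by adjoining a unit. The functor $N\mapsto\bigoplus_ie_iN$ from $R$-modules to $\CB$ is exact, preserves products and projectives, and is the identity on $\CB$. So it carries condition \ref{contra}$(iii)$ from $R$ to $\CB$.
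\end{proof}

\section{Locally presentable abelian categories}
In a general locally presentable abelian category a map from the projective generator to a coproduct need not have finite support, and the argument of Section \ref{SecRing} is not available. In the first subsection we show that measurable cardinals can take its place. In the second we show that, in the presence of a strongly compact cardinal, they are also necessary.

\subsection{Measurable cardinals}
Very large cardinals are known to produce adjoints for triangulated subcategories closed under products; see \cite{CGR}, where Vop\v{e}nka's principle is used. For our problem one measure per complex is enough. It serves to construct an endomorphism as in the following lemma.

\begin{slemma}\label{torus}
Let $X\in\C(\CB)$ be Becker-contraacyclic and let $p:Y\rt X$ be a refinement. Suppose that there is a chain map $f:Y\rt Y$ with $pf=p$, each component of which factors through a projective object. Then $X$ is contraacyclic.
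\end{slemma}

\begin{proof}
Choose an epimorphism $\varepsilon:Q\rt Y$ from a complex of projectives, and let $K\subseteq Y\oplus Q$ be the pullback of $1-f$ and $\varepsilon$. In each degree we can write $f^n=\varepsilon^nw$ with $w:Y^n\rt Q^n$. The equation $(1-f)y=\varepsilon q$ defining $K^n$ then reads $y=\varepsilon(q+wy)$. So $(y,q)\mapsto q+wy$ is an isomorphism $K^n\rt Q^n$, with inverse $q\mapsto(\varepsilon q,q-w\varepsilon q)$. Hence $K$ is a complex of projectives.

The epimorphisms $K\rt Y$ and $Q\rt Y$ have the same kernel. They therefore induce an epimorphism $r:\cone(K\rt Q)\rt\cone(1-f)$ with contractible kernel. Since $p(1-f)=0$, the map $p$ factors through a chain map $\bar p:\cone(1-f)\rt X$. The source of $\bar pr$ is a complex of projectives, so $\bar pr$ is null-homotopic. It follows that $\bar p$, and with it the isomorphism $p$, is zero in $\Dctr(\CB)$. Thus $X$ is contraacyclic.
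\end{proof}

\begin{stheorem}\label{measurable}
If there is a proper class of measurable cardinals, then $\KPB\simeq\Dctr(\CB)$ for every locally presentable abelian category $\CB$ with enough projectives.
\end{stheorem}

\begin{proof}
Let $P$ be a projective generator and put $\Gamma=\Hom_\CB(P,-)$. Choose an infinite cardinal $\la$ such that $\Gamma$ preserves $\la^+$-directed colimits. Then each element of $\Gamma P^{(S)}$ comes from $\Gamma P^{(T)}$ for some $T\subseteq S$ with $|T|\leq\la$. By the \emph{size} of an object $M$ we mean $|\Gamma M|$.

Let $X$ be Becker-contraacyclic. Choose a measurable cardinal $\ka$ greater than $\la$ and than the sizes of $P^{(\la)}$ and of all $X^n$. Let $U$ be a nonprincipal $\ka$-complete ultrafilter on $\ka$. Since $\ka$ is inaccessible, the objects of size less than $\ka$ include $P^{(S)}$ for $|S|<\ka$, and are closed under subobjects and under products with fewer than $\ka$ factors.

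For a family $(M_\al)$ defined for $U$-almost all $\al<\ka$, put
\[\textstyle\prod_UM_\al=\varinjlim_{A\in U}\prod_{\al\in A}M_\al.\]
The colimit is $\ka$-directed, so $\Gamma$ takes it to the usual ultraproduct. We need two observations.

First, if $M$ has size less than $\ka$, then the diagonal map $M\rt\prod_UM$ is an isomorphism, because every function $\ka\rt\Gamma M$ is constant almost everywhere.

Second, for nonempty sets $S_\al$ with ultraproduct $S$, the natural map $P^{(S)}\rt\prod_UP^{(S_\al)}$ is an isomorphism. For surjectivity, let $x_\al\in\Gamma P^{(S_\al)}$. Write $x_\al$ as the image of some $t_\al\in\Gamma P^{(\la)}$ under the morphism induced by a function $s_\al:\la\rt S_\al$. Almost all $t_\al$ are equal to one element $t$. The $s_\al$ define a function $\la\rt S$, and the resulting image of $t$ in $\Gamma P^{(S)}$ maps to the class of $(x_\al)$. For injectivity, let $T\subseteq S$ with $|T|\leq\la$. Choosing representatives gives functions $T\rt S_\al$, and by $\ka$-completeness almost all of them are injective. So almost all the maps $P^{(T)}\rt P^{(S_\al)}$ are split monomorphisms, and $P^{(T)}\rt\prod_UP^{(S_\al)}$ is a monomorphism.

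Now define refinements $Y_\al\rt X$ for $\al\leq\ka$ by recursion. Put $Y_0=X$, and let $Y_\al$ be the fibre product over $X$ of the refinements $\sigma Y_\beta\rt Y_\beta\rt X$, $\beta<\al$. Here $\sigma Y_\beta$ is formed from the epimorphism $Q_\beta\rt Y_\beta$ described in \ref{complexes}. For $\al<\ka$, the terms of $Y_\al$ and $\sigma Y_\al$ have size less than $\ka$, by induction. Write $\pi_{\al\beta}:Y_\al\rt\sigma Y_\beta$ for the projections, and consider the composite
\[f:\quad Y_\ka\lrt\textstyle\prod_U\sigma Y_\al\lrt\prod_UY_\al\lrt Y_\ka.\]
The first map is given by the $\pi_{\ka\al}$, and the second by the maps $\sigma Y_\al\rt Y_\al$. To define the third, fix $\beta<\ka$. The maps $\pi_{\al\beta}$, $\al>\beta$, induce a map $\prod_UY_\al\rt\prod_U\sigma Y_\beta=\sigma Y_\beta$, by the first observation. As $\beta$ varies these maps agree over $\prod_UX=X$, so they define a map to the fibre product $Y_\ka$.

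All three maps commute with the projections to $X$. In degree $n$ the second one factors through $\prod_UQ_\al^n$, which is projective by the second observation. Lemma \ref{torus} shows that $X$ is contraacyclic.
\end{proof}

\subsection{A category in which the two definitions differ}
Throughout this subsection, up to Theorem \ref{counter}, we assume that $\la$ is a strongly compact cardinal and that the measurable cardinals form a set. Choose a cardinal $\mu$ above all of them with $\mu^\la=\mu$.

Let $k$ be the field with two elements and let $\CV$ be a skeleton of the category of $k$-vector spaces of cardinality at most $\mu$. It has products with fewer than $\la$ factors and direct sums with at most $\mu$ summands. Let $\CF$ be the category of additive functors from $\CV$ to abelian groups, and write $h_Z=\Hom_k(Z,-)$. Define
\[\CB=\{F\in\CF: F\text{ preserves products with fewer than $\la$ factors}\}.\]
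This full subcategory is closed in $\CF$ under kernels, cokernels, products and $\la$-directed colimits. So it is abelian, and it is locally $\la$-presentable by \cite[Theorem 2.48]{AR}. Every object of $\CV$ is a summand of $V=k^{(\mu)}$, so $P=h_V$ is a $\la$-presentable projective generator of $\CB$.

Every additive functor on $\CV$ is exact. Hence a functor $F\in\CB$ preserves all limits of size less than $\la$, and can be written as $F=\varinjlim_{p\in D}h_{Z_p}$ for an inverse system $(Z_p)$ over a $\la$-directed poset $D$ \cite[Chapter 1]{AR}. Put
\[E^n(F)=\Ext^n_\CF(F,h_k).\]
The bar resolution of the direct limit is a projective resolution of $F$ in $\CF$, and $\Hom_\CF(h_Z,h_k)=Z$. Therefore $E^n(F)=\varprojlim^n_DZ_p$, the cohomology of the usual complex with terms $\prod_{p_0\leq\cdots\leq p_n}Z_{p_0}$.

Our aim is to show that $E^n$ turns products in $\CB$ into direct sums. The use of complete ultrafilters to trivialize cocycles in the next lemma is familiar from the set theory of derived limits; compare \cite{BL}.

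\begin{slemma}\label{sums}
Let $D$ be a $\la$-directed poset and let $(Z^i)_{i\in I}$ be inverse systems of abelian groups over $D$. Then the natural map $\bigoplus_i\varprojlim^nZ^i\rt\varprojlim^n\bigoplus_iZ^i$ is bijective for all $n$.
\end{slemma}

\begin{proof}
It is injective because each $Z^i$ is a direct summand of the sum. The sets $\{q:q\geq p\}$ generate a $\la$-complete filter on $D$. Extend it to a $\la$-complete ultrafilter, to which the words ``almost all'' will refer.

By a \emph{string} we mean a finite weakly increasing sequence in $D$, possibly empty. Let $c=(c_i)$ be an $n$-cocycle with values in $\bigoplus Z^i$. For a string $t$ with $n+1$ entries put $s(t)=\{i:c_i(t)\neq0\}$. For shorter strings define, by descending recursion,
\[s(t)=\{i: i\in s(t,q)\text{ for almost all }q\}.\]
All these sets are finite. Indeed, if $s(t)$ were infinite, countable completeness would give $q$ with $s(t,q)$ infinite.

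Fix $i\notin s(\varnothing)$. We shall show that $c_i$ is the coboundary of a cochain $b_i$ such that $b_i(t)=0$ unless $i\in s(t')$ for some subsequence $t'$ of $t$. For $n=0$ this means that $c_i=0$. Once this is done, the $b_i$ together form a cochain with values in the direct sum. So $c$ is cohomologous to a cocycle with components only in the finite set $s(\varnothing)$, and the lemma follows.

Call a string $t$ with at most $n+1$ entries \emph{null} if $i\notin s(t)$. The empty string is null. If $t$ is null and has at most $n$ entries, then $(t,q)$ is null for almost all $q$. We work in the augmented chain complex that is free on the strings. Write $z*q$ for the result of appending $q$ to each string occurring in $z$. If these strings have $m$ entries, then $\pa(z*q)=(\pa z)*q+(-1)^mz$. Put $f(\varnothing)=\varnothing$ and $h(\varnothing)=0$. For a string $t$ with $m+1\leq n+1$ entries define recursively, extending $f$ and $h$ linearly,
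\[f(t)=(-1)^mf(\pa t)*q,\qquad h(t)=(-1)^{m+1}\bigl(t-f(t)-h(\pa t)\bigr)*q'.\]
Here $q$, and then $q'$, is chosen above all entries of $t$ and of the strings to which it is appended, and so that those strings which are null and have at most $n$ entries remain null. These are finitely many conditions, each satisfied by almost all elements of $D$. Induction on the number of entries gives the following.
\begin{itemize}
\item[$(1)$] $\pa f=f\pa$ and $\pa h+h\pa=1-f$.
\item[$(2)$] All entries occurring in $f(t)$ and $h(t)$ are at least the first entry $p_0$ of $t$.
\item[$(3)$] The chain $f(t)$ is a combination of null strings. So is $h(t)$, if $t$ has at most $n$ entries and all its subsequences are null.
\end{itemize}
For $t$ with $n\geq1$ entries put $b_i(t)=c_i(h(t))$, where by $(2)$ the values of $c_i$ can be mapped to $Z^i_{p_0}$ before they are added. The cocycle $c_i$ vanishes on boundaries and on null strings. So for $t$ with $n+1$ entries, $(1)$ and $(3)$ give $c_i(t)=c_i(h(\pa t))$. This says that $c_i$ is the coboundary of $b_i$, or that $c_i=0$ if $n=0$. The required vanishing of $b_i(t)$ follows from $(3)$.
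\end{proof}

The passage from small to arbitrary products in the next proof is the classical argument of {\L}o\'s and Eda for slender groups \cite[Chapter III]{EM}.

\begin{sproposition}\label{slender}
For every family $(F_i)_{i\in I}$ in $\CB$ and every $n$, the natural map $\bigoplus_iE^n(F_i)\rt E^n(\prod_iF_i)$ is bijective.
\end{sproposition}

\begin{proof}
Injectivity is clear. Suppose first that $|I|\leq\mu$, and write $F_i=\varinjlim_{p\in D_i}h_{Z^i_p}$ with $D_i$ a $\la$-directed poset. The poset $D=\prod_iD_i$ is $\la$-directed, and we regard each $Z^i$ as a system over $D$. Then $F_i=\varinjlim_{p\in D}h_{Z^i_p}$. As products of abelian groups distribute over direct limits,
\[\prod_iF_i=\varinjlim_{p\in D}\prod_ih_{Z^i_p}=\varinjlim_{p\in D}h_{\bigoplus_iZ^i_p}.\]
So Lemma \ref{sums} gives the result in this case.

Now let $I$ be arbitrary and let $x\in E^n(\prod_IF_i)$. Let $\mathcal N$ consist of the sets $J\subseteq I$ such that $x$ restricts to zero on the summand $\prod_JF_i$. It is closed under subsets. Applying the first case to the products over the pieces of a partition, we see that $\mathcal N$ is closed under unions of at most $\mu$ sets, and that all but finitely many members of any sequence of disjoint subsets of $I$ belong to $\mathcal N$. Hence the Boolean algebra $\mathcal P(I)/\mathcal N$ is finite, and each of its atoms determines a $\mu^+$-complete ultrafilter on $I$. There is no measurable cardinal above $\mu$, so these ultrafilters are principal. Thus $\mathcal N$ contains the complement of a finite set, and $x$ lies in $\bigoplus_iE^n(F_i)$.
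\end{proof}

\begin{stheorem}\label{counter}
Assume that there is a strongly compact cardinal and that the measurable cardinals form a set. Then the category $\CB$ constructed above has a Becker-contraacyclic complex that is not contraacyclic.
\end{stheorem}

\begin{proof}
For $\al<\la$ and $j\geq0$, let $W_\al^j$ be the vector space with basis the set $[\al,\la)^j$ of $j$-tuples of ordinals in the interval $[\al,\la)$. Put $X_\al^j=h_{W^j_\al}$, so that $X^j_\al(Z)$ is the group of functions $[\al,\la)^j\rt Z$. The alternating sum over omitted coordinates makes these functors into a complex $X_\al$ in degrees $j\geq0$. It is contractible: insert $\al$ as the first coordinate. Restriction of functions makes the $X_\al$ into a direct system, and we set
\[X=\varinjlim_{\al<\la}X_\al\ \in\ \C(\CB).\]

We first show that $X$ is Becker-contraacyclic. If $Q$ is a complex with $\la$-presentable terms, then $\Hom(Q,X)=\varinjlim\Hom(Q,X_\al)$, because $\la$-directed colimits commute with countable products. So $\Hom(Q,X)$ is acyclic. Now let $Q$ be any complex of projectives. By \ref{filt}$(2)$ we may assume that its terms are coproducts of copies of $P$. The differential maps each copy into a coproduct of fewer than $\la$ others. As $\la$ is regular and uncountable, each copy lies in a subcomplex spanned by fewer than $\la$ copies. Hence $Q$ has a filtration as in \ref{filt}$(1)$ whose quotients have $\la$-presentable terms, and $\Hom(Q,X)$ is acyclic.

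To see that $X$ is not contraacyclic, choose an injective resolution $h_k\rt J^\bullet$ in $\CF$. For $Y\in\C(\CB)$ let $\Phi(Y)$ be the \emph{direct sum} total complex of the bicomplex $\Hom_\CF(Y^j,J^m)$, $j\in\Z$, $m\geq0$. The column with index $j$ has cohomology $E^*(Y^j)$. We use the following fact: if the columns of a bicomplex are exact and are bounded below uniformly in $m$, then its direct sum total complex is acyclic. Indeed, by subtracting coboundaries one lowers the largest $m$ occurring in a cocycle until nothing is left.

The functor $\Phi$ is compatible with homotopies and cones, and it is exact. So the complexes $Y$ for which $\Phi(Y)$ is acyclic form a triangulated subcategory of $\K(\CB)$ containing the total complexes of short exact sequences. For any family $(Y_i)$, the map $\bigoplus_i\Phi(Y_i)\rt\Phi(\prod_iY_i)$ is a quasi-isomorphism on each column, by Proposition \ref{slender}. It is therefore a quasi-isomorphism, by the fact just noted. Hence $\Phi(Y)$ is acyclic for every contraacyclic complex $Y$.

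For $j\geq1$, the inverse system $(W^j_\al)_{\al<\la}$ is a direct sum, indexed by $j$-tuples, of systems that are eventually zero. These have vanishing derived limits, so $E^*(X^j)=0$ by Lemma \ref{sums}. Thus the projection $X\rt X^0=h_k$ induces a quasi-isomorphism $\Phi(h_k)\rt\Phi(X)$. Since $E^0(h_k)=k$, the complex $\Phi(X)$ is not acyclic.
\end{proof}

\begin{scorollary}
Assume that there is a strongly compact cardinal. Then $\KPB\simeq\Dctr(\CB)$ holds for all locally presentable abelian categories $\CB$ with enough projectives if and only if there is a proper class of measurable cardinals.

In particular, this statement about all $\CB$ is independent of {\rm ZFC}, provided that {\rm ZFC} is consistent with the existence of a strongly compact cardinal together with a proper class of measurable cardinals.
\end{scorollary}

\begin{proof}
The first assertion combines Theorems \ref{measurable} and \ref{counter}. For the second, work in a universe with a strongly compact cardinal $\la$ and a proper class of measurable cardinals. The statement is true there. Let $\nu$ be the least measurable cardinal above $\la$. Then $V_\nu$ is a model of ZFC in which $\la$ is strongly compact and is the largest measurable cardinal, so the statement is false in $V_\nu$.
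\end{proof}

\end{document}
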